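# Strong lateral inhibition drives networks of relaxation oscillators to either synchronization or oscillation death

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that relaxation oscillators coupled by diffusion of their inactivation variable form two basic classes of patterns, synchronized oscillations and inhomogeneous steady states. We prove this dichotomy, together with a rule that selects the outcome, for a broad class of kinetics on every connected graph. Let $\epsilon$ be the ratio of time scales and $\tau$ the mixing time of the graph. Once the coupling exceeds a constant times $\tau\epsilon^{1/3}$, the network freezes if the initial fraction of active nodes lies inside an explicit window, and synchronizes completely if it lies outside. The constant does not depend on the size or topology of the network. The scale $\tau\epsilon^{1/3}$ is optimal, since below it there are graphs on which frozen and oscillating nodes coexist forever. Under global coupling the threshold drops to at most a constant times $\epsilon\log(1/\epsilon)$.

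---

Many chemical and biological rhythms are relaxation oscillations, in which slow drift alternates with sudden jumps. When such units exchange only their slow inactivation component, they can lock in anti-phase or stop oscillating altogether. This has been seen in arrays of chemical droplets [1] and explained for a pair of oscillators [2]. Janaki, Menon, Singh and Sinha [3] simulated several kinetics on rings, square lattices and complete graphs. They proposed that all the resulting patterns derive from two classes, synchronized clusters and inhomogeneous steady states (ISS), or from competition between the two. Their evidence is numerical. It leaves open when the two classes are exhaustive, and which one a given initial state selects.

In this paper we answer both questions at strong coupling. Earlier analyses treat particular states, such as phase locking under weak coupling [4], clusters under global feedback [5], symmetry-breaking rhythms of a pair [6,7], wave trains [8], and stable two-phase steady states when only one component diffuses [9]. Here we follow the full nonlinear network for all time, at small but nonzero $\epsilon$, with estimates that are uniform over all graphs. Proofs are given in the Supplementary Material.

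We consider $N\ge2$ oscillators on a connected undirected graph with degrees $k_i$,

$$
\dot u_i=\phi(u_i)-v_i,\qquad 
\dot v_i=\epsilon\, g(u_i,v_i)-D_v(Lv)_i,\qquad 
(Lv)_i=\frac1{k_i}\sum_{j\sim i}(v_i-v_j). \tag{1}
$$

The nullcline $v=\phi(u)$ has two folds $(u_\pm,v_\pm)$, with $u_-<u_+$ and $v_-<v_+$. Its stable branches are the high branch $u=h_+(v)$ and the low branch $u=h_-(v)$. Along them the inactivation variable changes at the rates $g_\pm(v)=g(h_\pm(v),v)$, with $g_+>0>g_-$. All states lie in $Q^N$, where $Q$ is an invariant rectangle. The precise assumptions are in Sec. I and include the FitzHugh–Nagumo (FHN) model of Ref. [3]. By synchronized oscillation (SO) we mean the periodic orbit on which all nodes follow the uncoupled limit cycle in phase.

The topology enters through two quantities. The first is the weight $\pi_i=k_i/\sum_jk_j$ of a node. The second is the mixing time $\tau$, which we define as the smallest number $\tau\ge1$ such that

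$$
\operatorname{osc}(e^{-tL}y)\le e^{1-t/\tau}\operatorname{osc}y\quad\text{for all } y \text{ and } t\ge0, \tag{2}
$$

where $\operatorname{osc}y=\max_iy_i-\min_iy_i$. It equals $1$ on a complete graph and is of order $n^2$ on a ring or square torus of side $n$ [10].

We call a state **$\eta$-sorted with active set $S$** if

- $u_i\ge u_+$ on $S$ and $u_i\le u_-$ off $S$;
- $\max v_i\le v_+-\eta$, unless $S$ is empty;
- $\min v_i\ge v_-+\eta$, unless $S$ contains every node.

Its active fraction is $p=\sum_{i\in S}\pi_i$. The window that decides the outcome has the edges

$$
p_\pm=\frac{|g_-(v_\pm)|}{g_+(v_\pm)+|g_-(v_\pm)|},\qquad 0<p_-<p_+<1. \tag{3}
$$

**Theorem 1.** *For every $\eta>0$ there are $K$ and $\epsilon_0$, depending only on $\eta$, $Q$ and the kinetics, such that the following holds for $\epsilon<\epsilon_0$, every connected graph and every $\eta$-sorted initial state.*

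*(a) If $p_-+\eta\le p\le p_+-\eta$ and $D_v\ge K\tau\epsilon$, the solution converges to a linearly stable ISS. This is the unique equilibrium $E_S$ with the nodes of $S$ on the high branch and the others on the low branch.*

*(b) If $p\le p_--\eta$ or $p\ge p_++\eta$, and $D_v\ge K\tau\epsilon^{1/3}$, the solution converges to SO.*

*(c) On a complete graph of any size, (b) holds already for $D_v\ge K\epsilon\log(1/\epsilon)$.*

Part (a) rests on the balance between high and low nodes that Ref. [2] identified for a pair. Part (b) is more delicate, because the first nodes to jump reverse the drift of $v$ and can pull the others back from the fold. A similar effect causes "rattling" in lattices with relay hysteresis [11]. It is opposed by the classical delay at a fold, where $v$ overshoots $v_+$ by an amount of order $\epsilon^{2/3}$ before the jump [12,13]. Differences in $v$ across the network are at most of order $\epsilon\tau/D_v$. When these are smaller than the overshoot, all active nodes pass the point of no return together. Equating the two scales gives $D_v\sim\tau\epsilon^{1/3}$.

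For the FHN parameters $\alpha=0.139$, $k=0.6$, $b=0.175$ used in Ref. [3], Eq. (3) gives $p_-\approx0.23$ and $p_+\approx0.78$. On a strongly coupled ring of 20 oscillators with small $\epsilon$, every sorted state with 5 to 15 active nodes therefore freezes into its own ISS, and every other sorted state synchronizes.

The restriction to sorted states is mild, because the fast dynamics sorts almost every state.

**Corollary 1.** *Fix any connected graph in which no set of nodes has weight exactly $p_\pm$, and any $D_v>0$. For almost every initial state in $Q^N$, the solution converges to SO or to one of the $E_S$ for all sufficiently small $\epsilon$. In particular, the volume of the initial states with any other fate tends to zero with $\epsilon$.*

The theorem also offers an explanation for the dominance of steady states at strong coupling in Refs. [2,3]. Let $f$ be the fraction of its period that an uncoupled oscillator spends on the high branch as $\epsilon\to0$.

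**Corollary 2.** *For all kinetics considered here, $\Delta=\min(f-p_-,\,p_+-f)$ is positive. On a fixed connected graph, start the oscillators at independent uniformly random phases of the limit cycle. As $\epsilon\to0$ with $D_v/\epsilon\to\infty$, the probability of converging to an ISS has lower limit at least $1-2\exp(-2\Delta^2/\sum_i\pi_i^2)$. On a regular graph this bound is $1-2e^{-2\Delta^2N}$.*

We now show that the threshold in Theorem 1(b) cannot be improved in its dependence on either $\epsilon$ or $\tau$. Let $H_n$ consist of two cliques, with $n+1$ and $n^2+1$ nodes, that share one node. Its mixing time is of order $n$.

**Theorem 2.** *For every small $\eta>0$ there are $n_0$, $K$ and $\epsilon_0$ with the following property. For each $n\ge n_0$, the graph $H_n$ has a set $S$ of weight $p\ge p_++\eta$ such that, whenever $\epsilon<\epsilon_0$ and*

$$
K\tau\epsilon\log(1/\epsilon)\le D_v\le \tau\epsilon^{1/3}/K, \tag{4}
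$$

*no $\eta$-sorted state with active set $S$ converges to SO or to an equilibrium. Instead, $n$ nodes stay forever on their initial branches, some high and some low, while $n^2$ nodes jump between the branches forever.*

These initial states contain an open set that does not depend on $\epsilon$. By Theorem 1(b), the same states synchronize above the threshold. The mixed state is an analogue of the chimera state of Refs. [2,3], although its non-jumping nodes still move along their branches. Comparison with Theorem 1(c) shows that global coupling is not representative of all topologies. On a complete graph, nodes on the same branch have the same neighbours apart from each other, so the lags between them die out. The selection rule then holds down to within a logarithm of the scale $D_v\sim\epsilon$, below which no $E_S$ exists.

To conclude, the two-class picture of Ref. [3] is a theorem on every connected graph once $D_v\ge K\tau\epsilon^{1/3}$. In this regime typical solutions reach either a single synchronized cluster or a steady state, and one number decides which. The results are asymptotic and we have not computed $K$, so we do not claim that they cover the values $D_v\sim\epsilon=10^{-3}$ simulated in Ref. [3]. They do not classify the multi-cluster states at weak coupling or exclude attractors with vanishingly small basins. Nor do they treat activator diffusion or the Brusselator, predator–prey and cell-cycle kinetics. It would be of interest to find the exact threshold on rings and tori, and to describe the edges of the window, where rhythms organized by folded singularities [6] may occur.

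**References**

[1] M. Toiya, V. K. Vanag and I. R. Epstein, Angew. Chem. Int. Ed. **47**, 7753 (2008).

[2] R. Singh and S. Sinha, Phys. Rev. E **87**, 012907 (2013); arXiv:1206.2896.

[3] R. Janaki, S. N. Menon, R. Singh and S. Sinha, arXiv:1902.01163.

[4] E. M. Izhikevich, SIAM J. Appl. Math. **60**, 1789 (2000).

[5] H. G. Rotstein and H. Wu, Phys. Rev. E **86**, 066207 (2012).

[6] N. M. Awal, I. R. Epstein, T. J. Kaper and T. Vo, J. Nonlinear Sci. **34**, 53 (2024).

[7] K. U. Kristiansen and M. G. Pedersen, arXiv:2202.12027; T. Vo and Y. Wang, arXiv:2606.17780.

[8] M. Avery, P. Carter, B. de Rijk and A. Scheel, arXiv:2601.05377.

[9] S. Härting, A. Marciniak-Czochra and I. Takagi, arXiv:1506.00881; S. Cygan, G. Karch, A. Marciniak-Czochra and K. Suzuki, arXiv:2111.01214.

[10] D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed. (AMS, 2017).

[11] M. Curran, P. Gurevich and S. Tikhomirov, arXiv:1508.02233.

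[12] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[13] M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33**, 286 (2001); J. Differential Equations **174**, 312 (2001).

[14] Y. Nishiura, SIAM J. Math. Anal. **13**, 555 (1982).

[15] M. Benaïm, in *Séminaire de Probabilités XXXIII*, Lecture Notes in Math. **1709** (Springer, 1999), Sec. 5.

---

# SUPPLEMENTARY MATERIAL

## I. Model description

### A. Kinetics

The functions $\phi$ and $g$ are smooth and satisfy three conditions on a rectangle $Q=[U_-,U_+]\times[V_-,V_+]$.

- **(H1)** $\phi$ has exactly two critical points, a nondegenerate minimum at $u_-$ and a nondegenerate maximum at $u_+>u_-$. The folds $(u_\pm,v_\pm)$, with $v_\pm=\phi(u_\pm)$, are interior to $Q$.
- **(H2)** $g_u>0>g_v$, and $g(u_+,v_+)>0>g(u_-,v_-)$.
- **(H3)** The uncoupled vector field points strictly into $Q$ on its boundary.

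Since the activator does not diffuse, an equation $\dot u=a(u)-d(u)v$ with $d>0$ is brought to the form (1) by the variable $\int du/d(u)$.

By (H3) and the maximum principle, $Q^N$ is forward invariant. The hypotheses are preserved by the reflection $(u,v)\to(-u,-v)$, so every statement below has a mirror image with the branches exchanged.

Both $g_\pm$ are strictly decreasing, because $g_\pm'=g_u/\phi'+g_v$, and hence $g_+>0>g_-$. Define

$$
G(p,v)=p\,g_+(v)+(1-p)\,g_-(v).
$$

This function increases with $p$ and decreases with $v$. It vanishes at $p^*(v)=|g_-|/(g_++|g_-|)$, which increases strictly from $p_-$ to $p_+$ on $[v_-,v_+]$.

We use the following classical facts about one oscillator [12,13]. For small $\epsilon$ it has an asymptotically stable limit cycle $\Gamma$, which attracts any prescribed compact subset of $Q$ disjoint from the closed middle branch. As $\epsilon\to0$, $\Gamma$ tends to the loop formed by the stable branches and the jumps from the folds. The time spent per element $dv$ of a branch is asymptotic to $dv/(\epsilon|g_\pm|)$, and the jumps take a time $o(1/\epsilon)$.

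### B. FitzHugh–Nagumo model

Here $\phi=u(1-u)(u-\alpha)$ and $g=ku-v-b$ with $k>0$. Put

$$
u_0=\frac{1+\alpha}3,\qquad q=\frac{\sqrt{1-\alpha+\alpha^2}}3,\qquad b_0=ku_0-\phi(u_0).
$$

Then $\phi(u_0+x)=\phi(u_0)+3q^2x-x^3$. The folds are at $x=\pm q$, and the jumps from them land at $x=\mp2q$. Condition (H2) reads $|b-b_0|<kq-2q^3$, and (H3) holds for arbitrarily large rectangles. Equation (3) becomes

$$
p_\pm=\frac12+\frac{b-b_0}{3kq}\pm\Big(\frac16+\frac{2q^2}{3k}\Big).
$$

### C. Coupling

We write

$$
\sigma=D_v/\tau,\qquad \delta=\epsilon/\sigma,\qquad \nu=\epsilon^{1/3},\qquad M=\max_Q|g|,\qquad g_i=g(u_i,v_i).
$$

We first fix a small $r$, then a large $K$, and then a small $\epsilon_0$. Positive constants $c,C$ never depend on the graph, $D_v$, $K$ or $\epsilon$. The symbol $o(1)$ denotes a quantity that tends to zero with $\epsilon$ and $\delta$, uniformly in the graph and the initial state. Derivatives of maxima are upper right derivatives.

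Since $\sum_i\pi_i(Lv)_i=0$, the mean $\bar v=\sum_i\pi_iv_i$ obeys

$$
\dot{\bar v}=\epsilon\sum_i\pi_ig_i . \tag{S1}
$$

To control deviations from the mean, let $\|y\|=\sup_{t\ge0}e^{t/\tau}\operatorname{osc}(e^{-tL}y)$. By Eq. (2), this seminorm lies between $\operatorname{osc}y$ and $e\operatorname{osc}y$. It also satisfies $\|e^{-sL}y\|\le e^{-s/\tau}\|y\|$. Therefore

$$
\frac{d}{dt}\|v\|\le-\sigma\|v\|+C\epsilon\,(\operatorname{osc}u+\|v\|). \tag{S2}
$$

The last bracket is bounded on $Q^N$, so

$$
\operatorname{osc}v\le\|v\|\le C\delta\qquad\text{for } t\ge\epsilon^{-1}\delta\log(1/\delta). \tag{S3}
$$

Replacing $v_i$ by $\bar v$ is the idea of the shadow system [14]. The work below lies in controlling the error at the folds and for all time.

## II. Slow drift and oscillation death

We call the time until (S3) holds, followed by a further time $\epsilon^{-1/2}$, the initial layer. Its length is $o(1)/\epsilon$. The extreme values of $v$ move outward at speed at most $M\epsilon$, so they move outward by only $o(1)$ during this layer. A node cannot leave the region $u\ge u_+$ while $v_i<v_+$, nor the region $u\le u_-$ while $v_i>v_-$. An $\eta$-sorted state thus remains $\eta/2$-sorted with the same active set. We take $r<\eta/8$.

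Once (S3) holds, $\dot u_i=\phi(u_i)-\bar v+o(1)$. Suppose that $\bar v\le v_+-r$ and fix $\zeta>0$. A high node at distance at least $\zeta$ from $h_+(\bar v)$ approaches it at a speed bounded below by some $c(\zeta)>0$, whereas $h_+(\bar v)$ moves at speed $O(\epsilon)$. The same applies to a low node when $\bar v\ge v_-+r$. Write $s_i=+$ on $S$ and $s_i=-$ off $S$. After the initial layer,

$$
u_i=h_{s_i}(\bar v)+o(1),\qquad \dot{\bar v}=\epsilon\,[G(p,\bar v)+o(1)], \tag{S4}
$$

for as long as $\bar v$ stays at least $r$ away from the fold of each occupied branch. The estimate for a low node needs only $\bar v\ge v_-+r$, whatever the other nodes do.

**Proof of Theorem 1(a).** The function $G(p,\cdot)$ has a zero $v^*$ at distance at least $c$ from both $v_\pm$, and $\partial_vG\le-c$. Take $r$ smaller than half this distance. By (S4), $\bar v$ stays in $[v_-+r,v_+-r]$ and eventually remains within $o(1)$ of $v^*$. For any fixed $\zeta>0$, the solution therefore eventually stays in the box

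$$
|u_i-h_{s_i}(v^*)|\le\zeta,\qquad |v_i-v^*|\le\zeta .
$$

Let $(x,y)$ solve the variational equation along a solution in this box. Put $a_i=g_u(h_{s_i}(v^*),v^*)>0$ and $W=\sum_i\pi_i(\epsilon a_ix_i^2+y_i^2)$. Then

$$
\tfrac12\dot W=\epsilon\sum_i\pi_i\big[a_i\phi'x_i^2+(g_u-a_i)x_iy_i+g_vy_i^2\big]-D_v\sum_i\pi_iy_i(Ly)_i .
$$

The last sum is a positive multiple of $\sum_{i\sim j}(y_i-y_j)^2$. In the box, $\phi'\le-c$, $g_v\le-c$ and $|g_u-a_i|\le C\zeta$. Hence $\dot W\le-c\epsilon W$ for small $\zeta$.

Taking $(x,y)=(\dot u,\dot v)$ shows that the velocity decays exponentially, so the solution converges to an equilibrium. The same inequality shows that this equilibrium is linearly stable. It solves $\epsilon g_{s_i}(v_i)=D_v(Lv)_i$. Since $g_\pm$ are strictly decreasing, the maximum principle applied to the difference of two solutions gives uniqueness. ∎

At a high node the equilibrium equation gives $\epsilon g_+(v_+)\le D_v(V_+-V_-)$. Thus no $E_S$ exists when $D_v<c\epsilon$.

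## III. Passage through a fold

We now follow a nonempty set $S$ of nodes through the upper fold. Let $X=\operatorname{osc}_Su$, and let $\lambda$ be the maximum of $\phi'$ on $[\min_Su,\max_Su]$. Then

$$
\dot X\le\lambda X+\operatorname{osc}_Sv. \tag{S5}
$$

### A. Collective jump

**Lemma 1.** *Fix $m_1,m_2>0$ and a small $r>0$. There is $\kappa>0$ such that the following holds for small $\epsilon$. Let $w(t)\in[V_-,V_+]$ be differentiable, with $w(0)\le v_+-r$, and let $u_i(0)\ge u_++r$ on $S$. Suppose that*

*(i) $|\dot w|\le m_2\epsilon$;*

*(ii) $\dot w\ge m_1\epsilon$ until $w$ reaches $v_++r$ or a node of $S$ reaches $u_+-r$;*

*(iii) $|v_i-w|\le\kappa\nu^2$ on $S$.*

*Then at some time $t_3\in[c/\epsilon,C/\epsilon]$ we have $u_i\le u_--r$ for all $i\in S$, and $|w-v_+|\le C\nu^2$. Moreover, $w(0)\le w\le v_++C\nu^2$ on $[0,t_3]$.*

**Proof.** Shift coordinates so that $(u_+,v_+)=(0,0)$. By (H1) there are $c_0,C_0>0$ such that, on $[u_--r,U_+]$,

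$$
-C_0u^2\le\phi(u)\le-c_0u^2,\qquad \phi'(u)\le C_0|u|,\qquad \phi'(u)\le-c_0u\ \text{ for } u\ge0 .
$$

Fix $R$ with $c_0R^2\ge8(m_2+2)$ and $c_0R\ge4$. We take $\kappa\le1/2$.

*Step 1: approach.* Let $t_1$ be the first time at which $w=-\nu^2$. Choose $\theta>0$ so small that $C_0\theta^2\le1/4$ and $u_i(0)\ge\theta\sqrt{|w(0)|}$. We claim that $u_i\ge\theta\sqrt{|w|}$ up to $t_1$. Indeed, $|v_i-w|\le|w|/2$, so at a point of contact $\dot u_i\ge|w|/4>0$, while the barrier decreases.

Hence (ii) applies on $[0,t_1]$, we have $c/\epsilon\le t_1\le C/\epsilon$, and

$$
\lambda\le-\rho,\qquad \rho=c_0\theta\sqrt{|w|}\ge c\nu . \tag{S6}
$$

Equation (S5) gives $\dot X\le-c\nu X+2\kappa\nu^2$. Thus $X(t_1)\le C\kappa\nu$ for small $\epsilon$.

*Step 2: delay.* Let $t_2$ be the first time at which $\min_Su=-R\nu$. If $t_2$ has not occurred by the time $t_1+3/(m_1\nu)$, then (ii) and (iii) give $v_i\ge\nu^2$ from then on. Consequently $\dot u_i\le-c_0u_i^2-\nu^2$, which carries $u_i$ to $-R\nu$ within a time $C/\nu$. So $t_2-t_1\le C/\nu$. By (i), $w\le C\nu^2<r$ during this time, which justifies the use of (ii).

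On $[t_1,t_2]$ we have $\lambda\le C_0R\nu$. Equation (S5) then gives $X(t_2)\le Ce^{CR}\kappa\nu$. Choose $\kappa$ so that this is at most $R\nu/2$. Then every node of $S$ has $u_i(t_2)\le-R\nu/2$.

*Step 3: jump.* Put $t_3=t_2+1/\nu$. On $[t_2,t_3]$ the function $w$ may decrease, but (i) and (iii) give $v_i\ge-(m_2+2)\nu^2$. By the choice of $R$,

$$
\dot u_i\le-c_0u_i^2/2\qquad\text{while } u_--r\le u_i\le-R\nu/2. \tag{S7}
$$

Each node therefore reaches $u_--r$ within a time $4/(c_0R\nu)\le1/\nu$, and cannot cross back before $t_3$. The bounds on $w$ follow from (i), (ii) and $t_3-t_1\le C/\nu$. ∎

### B. Contraction

**Lemma 2.** *In Lemma 1, replace (iii) by the following condition.*

*(iii′) There is a locally Lipschitz function $Y\le r/4$ that bounds both $\operatorname{osc}_Sv$ and $|v_i-w|$ on $S$, and satisfies*

$$
\dot Y\le-\sigma Y+m_2\epsilon(X+Y),\qquad \sigma\ge K\epsilon\log(1/\epsilon).
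$$

*For large $K$ and small $\epsilon$, the conclusions of Lemma 1 still hold. In addition, $X+Y$ is at most $\epsilon^{-1}$ times its initial value on $[0,t_3]$, and at most $\epsilon$ times its initial value at $t_3$.*

**Proof.** Define $\rho$ by (S6) up to $t_1$, and keep it constant afterwards. Let $Z=\max(X,2Y/\rho)$. Then $X+Y\le CZ$, and $Z(0)\le C[X(0)+Y(0)]$.

Before $t_1$, the barrier of Step 1 holds provided that $Y\le|w|/2$. If $Z=X$, then $\dot X\le-\rho X/2$. If $Z=2Y/\rho$, then $\dot Y\le(-\sigma+C\epsilon/\rho)Y$. Since $\rho/2\ge c\nu\ge K\epsilon\log(1/\epsilon)$ and $\dot\rho<0$, both cases give

$$
\dot Z\le\big[-K\epsilon\log(1/\epsilon)+C\epsilon/\rho-\dot\rho/\rho\big]Z .
$$

By (ii), $\int\epsilon\,dt/\rho\le C\int dw/\sqrt{|w|}\le C$. Also $\rho(0)/\rho\le C/\nu$. Hence

$$
Z(t)\le C\nu^{-1}\epsilon^{K\epsilon t}Z(0). \tag{S8}
$$

The proviso $Y\le|w|/2$ is automatic until $w=-r/2$, which takes a time at least $r/(2m_2\epsilon)$. From then on, (S8) gives $Y\le\epsilon^2$ for large $K$. The proviso therefore persists up to $t_1$, and $Z(t_1)\le\epsilon^{cK}Z(0)$.

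After $t_1$, Steps 2 and 3 apply for as long as $Z\le\epsilon$, because then $X\le\kappa\nu$ and $Y\le\kappa\nu^2$. The same two cases give $\dot Z\le(\lambda^++C\nu)Z$, where $\lambda^+=\max(\lambda,0)$.

On $[t_1,t_2]$ the integral of $\lambda^+$ is at most $C$. On $[t_2,t_3]$, pick any $j\in S$ and use $\lambda\le\phi'(u_j)+CX$. Since $\phi'\le0$ for $u\le u_-$, Eq. (S7) gives

$$
\int_{t_2}^{t_3}\phi'(u_j)^+\,dt\le\int_{R\nu/2}^{|u_-|}\frac{2C_0\,ds}{c_0s}\le C\log(1/\epsilon).
$$

Thus $Z\le\epsilon^{cK-C}Z(0)$ on $[t_1,t_3]$. For large $K$ this is at most $\epsilon^2Z(0)<\epsilon$, so the condition $Z\le\epsilon$ never fails. Together with (S8), this proves the lemma. ∎

## IV. Synchronization

We prove Theorem 1(b) and (c). In both cases $\sigma\ge K\epsilon\log(1/\epsilon)$.

### A. All nodes on one branch

Suppose that at some time after the initial layer all nodes have $u_i\ge u_++r$, and $\bar v\le v_+-r$. By (S4), this includes the case $p=1$.

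Apply Lemma 2 to the set of all nodes, with $w=\bar v$ and $Y=\|v\|$. Condition (i) follows from (S1), and (iii′) from (S2) and (S3). For (ii), the monotonicity of $g$ gives

$$
\dot{\bar v}\ge\epsilon\,g(u_+-r,\,v_++2r),
$$

and this value of $g$ is positive for small $r$.

At time $t_3$ the hypotheses of the mirror image of Lemma 2 hold, so the two versions can be applied alternately forever. Each application takes a time at least $c/\epsilon$ and multiplies $X+Y$ by at most $\epsilon$. In between, $X+Y$ grows by a factor of at most $\epsilon^{-1}$. Hence $X+Y\to0$.

The $\omega$-limit set therefore lies in the plane of synchronized states, where the flow is that of one oscillator. It meets the compact set $Q\cap\{u\le u_--r\}$, which lies in the basin of $\Gamma$. An $\omega$-limit set is internally chain transitive, and such a set is contained in any attractor whose basin it meets [15]. So the solution converges to SO. The mirror argument applies when all nodes are low.

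### B. Mixed states on a general graph

By symmetry we may assume that $p_++\eta\le p<1$. Put $J=g_+(v_+)-g_-(v_+)$. Then $G(p,v)\ge G(p,v_+)\ge\eta J$ on $[v_-,v_+]$. By (S4), $\bar v$ rises through $v_+-2r$ and reaches $v_+-3r/2$. We take this last moment as the time origin. At that time $u_i\ge u_++c\sqrt r\ge u_++r$ on $S$.

Consider the zone in which $|\bar v-v_+|\le2r$ and $u_i\ge u_+-r$ on $S$. There the high nodes satisfy $u_i\le h_+(v_+-3r)$, since they cannot cross this level upward while $v_i>v_+-3r$. The low nodes obey (S4). Therefore

$$
g_i=g_{s_i}(v_+)+O(\sqrt r),\qquad \dot{\bar v}\ge\epsilon\,[\eta J-O(\sqrt r)], \tag{S9}
$$

with implied constants independent of $r$. For small $r$, $\bar v$ keeps increasing in this zone, and $w=\bar v$ satisfies (ii) with $m_1=\eta J/2$. Condition (i) follows from (S1).

If $D_v\ge K\tau\nu$, Eq. (S3) gives $|v_i-\bar v|\le C\nu^2/K$, which is (iii) for large $K$. By Lemma 1, all nodes of $S$ have $u_i\le u_--r$ at time $t_3$. Since $\bar v$ has stayed near $v_+$, the other nodes are still near $h_-(v_+)$. Section IV A now applies, which proves (b). ∎

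### C. Mixed states on the complete graph

Here $\tau=1$ and $D_v(Lv)_i=D'(v_i-\bar v)$, with $D'=D_vN/(N-1)$. We proceed as in Sec. IV B, but take $w$ to be the mean of $v$ over $S$, and $Y=\operatorname{osc}_Sv$. The identity

$$
\frac d{dt}(v_i-v_j)=\epsilon(g_i-g_j)-D'(v_i-v_j)
$$

together with (S3) gives (iii′).

Let $\xi=w-\bar v$. By (S3), $D'|\xi|\le C\epsilon$, which gives (i). In the zone of (S9),

$$
\dot\xi=\epsilon\,[(1-p)J+O(\sqrt r)]-D'\xi .
$$

This equation has been in force for a time at least $r/(2M\epsilon)$ before the time origin, and $D'/\epsilon\to\infty$. Solving it gives $D'\xi=\epsilon[(1-p)J+O(\sqrt r)]$, and hence $\dot\xi=\epsilon\,O(\sqrt r)$. So $\dot w=\dot{\bar v}+\dot\xi\ge\epsilon\eta J/2$ for small $r$, which is (ii).

Lemma 2 carries all of $S$ to the low side, and Sec. IV A completes the proof of (c). ∎

## V. Typical initial states

**Proof of Corollary 1.** First set $\epsilon=0$. Then $v_i(t)\to\bar v(0)$ for all $i$, and we discard the null set on which $\bar v(0)=v_\pm$.

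Each $u_i$ is a bounded solution of the scalar equation $\dot u_i=\phi(u_i)-v_i(t)$. At late times it can cross a level with $\phi(u)\ne\bar v(0)$ in only one direction, so it converges to a root of $\phi(u)=\bar v(0)$. For given $v(0)$, at most one value of $u_i(0)$ leads to the middle root, because two solutions near that root separate exponentially.

By Fubini's theorem, almost every initial state therefore becomes $\eta$-sorted at a finite time, for some $\eta>0$ and with strict inequalities. By continuous dependence on parameters, the same holds for all small $\epsilon$. Decrease $\eta$ so that no set of nodes has weight within $\eta$ of $p_\pm$. Since $D_v\ge K\tau\epsilon^{1/3}$ for small $\epsilon$, Theorem 1 applies. Dominated convergence gives the statement about volume. ∎

**Proof of Corollary 2.** Put $T(v)=1/g_++1/|g_-|$. Since $p^*=1/(g_+T)$,

$$
f=\frac{\int_{v_-}^{v_+}dv/g_+}{\int_{v_-}^{v_+}T\,dv}=\frac{\int_{v_-}^{v_+}p^*\,T\,dv}{\int_{v_-}^{v_+}T\,dv}.
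$$

Thus $f$ is a weighted average of $p^*$, and lies strictly between $p_-$ and $p_+$.

As $\epsilon\to0$ and then $\eta\to0$, the initial state is $\eta$-sorted with probability tending to one. In this limit the nodes are active independently, each with probability $f$. Hoeffding's inequality bounds the probability that $|p-f|\ge\Delta$ by $2\exp(-2\Delta^2/\sum_i\pi_i^2)$. Each of the finitely many active sets with $|p-f|<\Delta$ satisfies the hypothesis of Theorem 1(a) for small $\eta$. ∎

## VI. Sharpness of the threshold: Results for the graph $H_n$

Denote the shared node by $0$, the other $n$ nodes of the small clique by $A$, and the other $n^2$ nodes of the large clique by $B$.

### A. Mixing time

Let $P=I-L$. For large $n$, counting three-step paths through $0$ or within $B$ gives $(P^3)_{ij}\ge c/n^3$ for every node $i$ and every $j\in B$. Since $e^{-L}\ge P^3/(6e)$ entrywise, the rows of $e^{-L}$ share a mass of at least $c/n$. Each unit of time therefore multiplies $\operatorname{osc}y$ by at most $1-c/n$, and $\tau\le Cn$.

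For the converse, let $y$ be the indicator of $A$. The random walk leaves $A$ at rate $1/n$, and the weight of $A$ is at most $n^{-2}$. Hence $\operatorname{osc}(e^{-nL}y)\ge e^{-1}-n^{-2}\ge e^{-2}$, and Eq. (2) gives $\tau\ge n/3$.

### B. Oscillating nodes

Choose $A_+\subset A$ so that $p_A=|A_+|/n$ is within $1/n$ of $(p_-+p_+)/2$. For large $n$ there is $\mu>0$, independent of $n$, such that

$$
G(p_A,v_+)\le-\mu,\qquad G(p_A,v_-)\ge\mu .
$$

Let $S=A_+\cup B\cup\{0\}$, whose weight tends to one as $n\to\infty$. Assume (4) and start from an $\eta$-sorted state with active set $S$. Then $\delta=o(1)$, so the description of the initial layer in Sec. II applies.

Let $w$ be the mean of $v$ over $B$, and $Y=\operatorname{osc}_Bv$. For $i,j\in B$,

$$
\frac d{dt}(v_i-v_j)=\epsilon(g_i-g_j)-D_v(1+n^{-2})(v_i-v_j).
$$

Together with (S3) and $D_v\ge\sigma$, this gives (iii′). Moreover,

$$
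\dot w=\frac{\epsilon}{n^2}\sum_{j\in B}g_j+\frac{D_v}{n^2}(v_0-w).
$$

By (S3), the last term has modulus at most $C\epsilon\tau/n^2\le C\epsilon/n$. For large $n$, conditions (i) and (ii) therefore follow as in Sec. IV A.

Lemma 2 and its mirror image now apply alternately to $B$, whatever the other nodes do. The nodes of $B$ jump forever, and

$$
v_--C\nu^2\le w\le v_++C\nu^2 . \tag{S10}
$$

### C. Frozen nodes

Put $y_i=D_v(v_i-v_+)/\epsilon$, so that $\dot y_i=D_v[g_i-(Ly)_i]$. By (S10) and the upper bound in (4), the mean of $y$ over $B$ is at most $C\tau/K$. For large $K$ this is at most $\mu n/4$.

Write $\gamma_i=g_{s_i}(v_+)$, and define the barrier

$$
\hat y_i=\gamma_i-M-1<0\quad(i\in A),\qquad \hat y_0=\mu n/4+M+1 .
$$

Define its mirror image at $v_-$ in the same way. At the end of the initial layer, the solution lies strictly between the two barriers. As long as it does so, $v_-<v_i<v_+$ on $A$, and no node of $A$ can change sides. Suppose that there is a first contact, and by symmetry let it be with the upper barrier.

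If the contact is at node $0$, the mean of $y$ over its neighbours is at most $\mu n/4$. Hence

$$
\dot y_0/D_v\le M-\hat y_0+\mu n/4=-1 .
$$

If the contact is at $i\in A$, then $v_i=v_++o(1)$. By (S1) and (S3), this was also true throughout the preceding time interval of length $\epsilon^{-1/2}$. For $i\in A_+$, the equation for $u_i$ then forces $u_i\le u_++o(1)$. For $i\notin A_+$, the node has remained in $u\le u_-$, so $u_i=h_-(v_+)+o(1)$. In both cases $g_i\le\gamma_i+o(1)$, because $g_u>0$. Therefore

$$
\begin{aligned}
\frac{\dot y_i}{D_v}&\le g_i-\hat y_i+\frac1n\Big(\sum_{j\in A}\hat y_j-\hat y_i+\hat y_0\Big)\\
&=g_i-\gamma_i+G(p_A,v_+)+\frac{\hat y_0-\hat y_i}{n}\\
&\le o(1)-\frac{3\mu}4+\frac{3M+2}{n}.
\end{aligned}
$$

This is negative for large $n$ and small $\epsilon$.

A first contact from below requires a nonnegative derivative, so both cases are impossible. The nodes of $A_+$ thus stay high forever and the other nodes of $A$ stay low, which excludes convergence to SO. The jumps of $B$ exclude convergence to an equilibrium. This proves Theorem 2. ∎
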